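\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\pp}{{\mathbf P}}
\newcommand{\ttt}{{\mathbf T}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}
\title{The outer Hodge number of a toric hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide when the first nonzero Hodge number of a nondegenerate hypersurface
in a torus bounds the remaining ones. If the Newton polytope is spanning, there
is a linear bound depending only on the dimension. This is the local form of
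Batyrev's conjecture on $h^*$-polynomials, and it shows that the Hodge
structures of Calabi-Yau or K3 type coming from such hypersurfaces have bounded
rank in each dimension. For arbitrary polytopes there is no bound: every
symmetric vector of $w+1$ nonnegative integers occurs in dimension at most
$6w+2$.
\end{abstract}

\maketitle

\section*{Introduction}

The Hodge numbers of a nondegenerate hypersurface in a $d$-dimensional torus
can be computed from its Newton polytope $\Delta$ \cite{dk}, but few
inequalities between them are known. The lowest weight part of the middle
cohomology has Hodge numbers $\ell_1^*,\dots,\ell_d^*$, the coefficients of the
local $h^*$-polynomial $\ell^*(t)$ of $\Delta$ \cite{st}, \cite{bm}. They are
symmetric and satisfy $\ell_1^*\le\ell_k^*$ \cite{ks}. If the geometric genus
$\ell_1^*$ is positive, then Hensley's theorem \cite{he}, \cite{lz} bounds the
volume of $\Delta$, and with it all the $\ell_k^*$, by a multiple of
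$\ell_1^*$. The geometric genus vanishes, however, for Fano hypersurfaces and
for the hypersurfaces attached to complete intersections by the Cayley trick.
Its place is then taken by the first nonzero $\ell_k^*$, which we call the
{\it outer Hodge number}. It equals $1$ for the varieties of Calabi-Yau and K3
type studied in \cite{im}, \cite{fm}.

The problem we consider is whether, in each dimension, the outer Hodge number
bounds all the others. Since $\deg\ell^*\ge(d+1)/2$ when $\ell^*\ne0$, this
asks for a bound on $\ell^*(1)$ in terms of the degree and the leading
coefficient of $\ell^*$. For the ordinary $h^*$-polynomial such a bound was
conjectured by Batyrev \cite{b2} and proved by Haase, Nill and Payne
\cite{hnp}. Their theorem settles the local problem for Gorenstein polytopes,
where a nonzero $\ell^*$ has the same leading term as $h^*$ \cite{bkn}. These
results all bound the volume, and that is impossible in the local problem:
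Kurylenko and Nill \cite{kn} construct infinitely many polytopes of one
dimension with the same nonzero $\ell^*$.

Our purpose is to solve this problem. We prove that
$$\ell_1^*+\dots+\ell_d^*\le C_d\,\ell_j^*$$
whenever the lattice points of $\Delta$ span the lattice, where $j\Delta$ is
the first dilate with an interior lattice point. We also show that no bound
exists as soon as these points are allowed to span a sublattice of index $2$.

The proof of the inequality has two steps. The cohomology is spanned by
monomials, and those of degree $j$ span a space of dimension $\ell_j^*$. First
we twist the cohomology by a generic character in the directions in which
$\Delta$ is wide. The rank of a set of monomials then does not change under
translations in these directions, and the Gauss-Manin connection shows that it
at most doubles under translation by a lattice point of $\Delta$. Boundedly many
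such translates of the monomials of degree $j$ span everything. In the second
step we remove the twist, and a multiplicity estimate shows that at most half
of the rank is lost. The twisted complexes and their contiguity relations come
from the theory of hypergeometric functions \cite{gkz}, \cite{ad}, and the
translation of exponents from the Mellin transform of \cite{ls}.

The paper is organized as follows.

Section 1 fixes notation and recalls how the Hodge numbers are read from the
Jacobian ring.

In section 2 we define the generic rank of a set of monomials and compare it
with the rank in the untwisted cohomology.

Section 3 proves the inequality for spanning polytopes.

Section 4 applies it to semiample hypersurfaces and to complete intersections
in toric varieties.

In section 5 we drop the spanning hypothesis and construct polytopes with
arbitrary Hodge numbers, in a dimension which is linear in the number of entries
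and does not depend on their size. For smooth projective varieties and for
geometric Hodge structures the construction problem was treated in \cite{sc},
\cite{ar}, and for hypergeometric motives it is discussed in \cite{rr}.

A survey of local $h^*$-polynomials can be found in \cite{bkn}.

\section{Jacobian rings and local $h^*$-polynomials}

In this section we collect the known facts which translate the problem into
linear algebra.

Let $M$ be a lattice of rank $d+1$ with a surjective homomorphism
$\deg:M\to\ZZ$, and let $N$ be the dual lattice. Let $\Delta$ be a
$d$-dimensional polytope in the hyperplane $\deg=1$ of $M_\RR$ with vertices in
$M$. We write $A=\Delta\cap M$, $K$ for the cone over $\Delta$, and $K^\circ$
for its interior. A {\it facet normal} is a primitive $u\in N$ which is
nonnegative on $K$ and vanishes on a facet.

\begin{defn}
The polytope $\Delta$ is {\it spanning} \cite{hkn} if $A$ generates $M$. The
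{\it codegree} of $\Delta$ is the least degree $j$ of a point of
$K^\circ\cap M$.
\end{defn}

One has $1\le j\le d+1$, and the $h^*$-polynomial of $\Delta$ has degree
$d+1-j$.

The ring $S=\CC[K\cap M]$ is graded by $\deg$, and the monomials $x^m$ with
$m\in K^\circ$ span an ideal $I$. For $f=\sum_{a\in A}c_ax^a$ and $u\in N$ put
$$f_u=\sum_{a\in A}u(a)c_ax^a,\qquad D_u(x^m)=u(m)x^m+f_ux^m.$$
The operators $D_u$ commute. Let $J\subset S$ be the ideal generated by the
$f_u$. The polynomial $f$ is {\it nondegenerate} if $R_0(f)=S/J$ has finite
dimension. This holds, for instance, when the $c_a$ are algebraically
independent over $\QQ$. The image of $I$ in $R_0(f)$ is denoted by $R_1(f)$.
The equation $f=0$ defines a hypersurface $Z_f$ in the $d$-dimensional torus
$\ttt$ with character lattice $\ker(\deg)$.

\begin{thm}\label{t:known}
Let $f$ be nondegenerate. Then

{\rm(i)} The $f_u$, for $u$ in a basis of $N$, form a regular sequence in $S$,
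and $R_0(f)$ vanishes in degrees greater than $d$.

{\rm(ii)} $\dim R_1(f)_k=\ell_k^*$ for all $k$. For $d\ge2$ this is the Hodge
number $h^{d-k,k-1}$ of $W_{d-1}H^{d-1}(Z_f)$.

{\rm(iii)} For $d\ge2$ the image $V$ of $I$ in $S/\sum_uD_uS$ is isomorphic to
$W_{d-1}H^{d-1}(Z_f)$. In particular, $\dim V=\ell^*(1)$.
\end{thm}

See \cite[Theorems 4.8, 7.13 and 8.2]{b1}, \cite[sect.~11]{bc} and
\cite[sect.~5]{bm}; the equality $\dim V=\dim R_1(f)$ is also proved in
\cite{bo}. The reader may take (ii) as the definition of
$\ell^*(t)=\sum_k\ell_k^*t^k$.

We will use two further results. The first is Pikhurko's form of Hensley's
theorem, and the second is the multiplicity version of the Schwartz-Zippel
lemma.

\begin{thm}\cite{p}\label{t:pik}
Put $\kappa=8d\cdot15^{2^{2d+1}}$. If a $d$-dimensional lattice polytope $Q$
has an interior lattice point, then it has an interior lattice point $m_0$ with
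$-(Q-m_0)\subset\kappa\,(Q-m_0)$.
\end{thm}

\begin{lem}\cite{dkss}\label{l:sz}
Let $P$ be a nonzero complex polynomial of degree $e$ in $r\ge1$ variables, and
let $T\subset\CC$ be finite. Then the multiplicities of $P$ at the points of
$T^r$ add up to at most $e\,|T|^{r-1}$.
\end{lem}

\section{Twisted cohomology and ranks of monomials}

The aim of this section is to attach to every finite subset of $M$ a rank which
behaves well under translations. Here and in section 3 we assume that $d\ge2$
and that the $c_a$, $a\in A$, are algebraically independent over $\QQ$. We fix
monomials $e_i$ which form a basis of $R_0(f)$; their degrees are at most $d$.

\begin{defn}
Let $\Lambda$ be a commutative $\CC$-algebra, $\tau\in M\otimes\Lambda$ and
$b\in M$. Put $S_\Lambda=S\otimes\Lambda$, $D_u^\tau=D_u+u(\tau)$ and
$$H_\tau(b)=x^bS_\Lambda\Big/\sum_{u\in N}D_u^\tau(x^bS_\Lambda).$$
\end{defn}

This module commutes with extension of scalars. For $b'\in b+K$ the inclusion
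gives a map $H_\tau(b')\to H_\tau(b)$. For $v\in M$ we have
$D_u^\tau(x^vg)=x^vD_u^{\tau+v}(g)$, so multiplication by $x^v$ is an
isomorphism
\begin{equation}\label{e:shift}
H_{\tau+v}(b)\cong H_\tau(b+v).
\end{equation}
The space $V$ of Theorem \ref{t:known} lies in $H_0(0)$, with $\Lambda=\CC$.
The next lemma is standard, but we need the degree estimate contained in it.

\begin{lem}\label{l:free}
The module $H_\tau(b)$ is free over $\Lambda$ with basis $x^be_i$. If $\Lambda$
is a polynomial ring and the coordinates of $\tau$ have degree at most $1$,
then the coordinates of $x^{b+m}$, $m\in K\cap M$, in this basis are
polynomials of degree at most $\deg m$.
\end{lem}

\begin{proof}
By (\ref{e:shift}) we can assume that $b=0$. Let $u$ and $u'$ run over a basis
of $N$. Any $g\in S_k$ can be written as $\sum\lambda_ie_i+\sum f_ug_u$ with
$\lambda_i\in\CC$, $\deg e_i=k$ and $g_u\in S_{k-1}$. In $H_\tau(0)$ we get
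\begin{equation}\label{e:red}
g=\sum\lambda_ie_i-\sum(D_u^\tau-f_u)g_u.
\end{equation}
The operator $D_u^\tau-f_u$ multiplies $x^m$ by $u(m)+u(\tau)$. Induction on
$k$ shows that the $e_i$ generate, and gives the bound on the degrees.

Suppose that $\sum\lambda_ie_i=\sum D_u^\tau g_u$ with $\lambda_i\in\Lambda$
and $g_u\in S_\Lambda$. Let $k$ be the largest degree occurring in the $g_u$,
and let $\bar g_u$ be their components of degree $k$. Then $\sum f_u\bar g_u$
is a combination of the $e_i$, so it vanishes. By Theorem \ref{t:known}(i),
$\bar g_u=\sum_{u'}f_{u'}g_{uu'}$ for a skew-symmetric matrix $(g_{uu'})$ with
entries of degree $k-1$. Replacing $g_u$ with $g_u-\sum_{u'}D_{u'}^\tau g_{uu'}$
lowers $k$ and does not change $\sum D_u^\tau g_u$. Eventually all the $g_u$
vanish, and so do the $\lambda_i$.
\end{proof}

For a finite set $E\subset K\cap M$ denote by $\rho_0(E)$ the dimension of the
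span of the $x^m$, $m\in E$, in $H_0(0)$.

\begin{cor}\label{c:low}
If $E\subset K^\circ\cap M$ consists of points of degree $j$, the codegree of
$\Delta$, then $\rho_0(E)\le\ell_j^*$.
\end{cor}

\begin{proof}
Filter $H_0(0)$ by the images $\mathcal F_k$ of $S_{\le k}$. By Lemma
\ref{l:free} and (\ref{e:red}), the associated graded space is $R_0(f)$. The
graded space of $V$ contains $R_1(f)$, and the two coincide by Theorem
\ref{t:known}(ii),(iii). Since $I$ vanishes in degrees below $j$, we get
$\dim(V\cap\mathcal F_j)=\ell_j^*$.
\end{proof}

We now use the contiguity relations to move monomials away from the facets.

\begin{lem}\label{l:push}
Let $\Lambda$ be a field, and let $b,b',m\in M$ with $m\in b+K$. Suppose that
$u(\tau)+n\ne0$ for every facet normal $u$ and every integer $n$ with
$u(m)\le n<u(b')$. Then in $H_\tau(b)$ the monomial $x^m$ is a linear
combination of monomials with exponents in $(b+K)\cap(b'+K)$.
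\end{lem}

\begin{proof}
We use induction on $\sum_u\max(0,u(b')-u(m))$, the sum being over the facet
normals. If it is zero, then $m\in b'+K$. Otherwise choose $u$ with
$u(m)<u(b')$. The relation $D_u^\tau(x^m)=0$ reads
$$(u(m)+u(\tau))\,x^m=-\sum_{a\in A,\ u(a)>0}u(a)c_ax^{m+a},$$
and the coefficient on the left is nonzero. Passing from $m$ to $m+a$ increases
the value of $u$ and decreases that of no facet normal. So the induction
hypothesis applies to each term on the right.
\end{proof}

\begin{cor}\label{c:deep}
Let $F=\{m\in K\cap M:\deg m\le d\}$. Then $\ell^*(1)\le\rho_0(b+F)$ for every
$b\in K\cap M$.
\end{cor}

\begin{proof}
All facet normals are positive on $K^\circ$. Hence Lemma \ref{l:push} with
$\tau=0$ shows that $V$ lies in the image of $H_0(b)\to H_0(0)$. This image is
spanned by the $x^be_i$.
\end{proof}

For the rest of the section fix a subgroup $W\subset M$ and elements
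$v_1,\dots,v_r\in W$ which form a basis of $W_\QQ$; we allow $r=0$. Let
$s=(s_1,\dots,s_r)$ be indeterminates, and put $\tau=\sum s_iv_i$.

\begin{defn}
Let
$$G=\CC(s)[M]\Big/\sum_{u\in N}D_u^\tau\bigl(\CC(s)[M]\bigr).$$
The {\it generic rank} $\rho(E)$ of a finite set $E\subset M$ is the dimension
over $\CC(s)$ of the span of the $x^m$, $m\in E$, in $G$.
\end{defn}

The function $\rho$ is monotone and subadditive. It can be computed in the free
modules of Lemma \ref{l:free}, because of the following fact.

\begin{lem}\label{l:iso}
For $\Lambda=\CC(s)$ and $b\in(-K)\cap M$ the natural map $H_\tau(b)\to G$ is
an isomorphism.
\end{lem}

\begin{proof}
Each $u(\tau)$ is a linear form in $s$, possibly zero, so $u(\tau)+n\ne0$ for
$n<0$. By Lemma \ref{l:push} with $b'=0$, the map $H_\tau(0)\to H_\tau(b)$ is
surjective. By Lemma \ref{l:free} both spaces have the same finite dimension,
so it is bijective. Finally, $G$ is the direct limit of the $H_\tau(b)$ over
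$b\in(-K)\cap M$.
\end{proof}

\begin{pr}\label{p:rank}
Let $E\subset M$ be finite. Then

{\rm(i)} $\rho_0(E)\le\rho(E)$ if $E\subset K$.

{\rm(ii)} $\rho(E+v)=\rho(E)$ for $v\in W$.

{\rm(iii)} $\rho(E+a)\le2\rho(E)$ for $a\in A$.
\end{pr}

\begin{proof}
(i) Take $\Lambda=\CC[s]$ and form the matrix of coordinates of the $x^m$,
$m\in E$, in $H_\tau(0)$. Its rank is $\rho(E)$ by Lemma \ref{l:iso}, and its
rank at $s=0$ is $\rho_0(E)$.

(ii) Write $v=\sum q_iv_i$ with $q_i\in\QQ$, and let $\sigma$ be the
automorphism $s_i\mapsto s_i+q_i$ of $\CC(s)$. Since
$\sigma(u(\tau))=u(\tau)+u(v)$, the bijection
$\lambda x^m\mapsto\sigma(\lambda)x^{m+v}$ commutes with every $D_u^\tau$. It
induces a semilinear automorphism of $G$, which preserves the dimension of
subspaces.

(iii) Extend the derivation $\partial/\partial c_a$ of the field generated over
$\QQ$ by the coefficients of $f$ to a derivation $\partial$ of $\CC$, and then
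to $\CC(s)$ by $\partial s_i=0$. The Gauss-Manin operator
$$\nabla(\lambda x^m)=(\partial\lambda)x^m+\lambda x^{m+a}$$
commutes with $D_u^\tau$, because the commutators of its two summands with
$D_u^\tau$ are the multiplications by $u(a)x^a$ and $-u(a)x^a$. So it acts on
$G$. Choose $m_1,\dots,m_{\rho(E)}\in E$ giving a basis of the span of $E$. For
$m\in E$ apply $\nabla$ to the relation $x^m=\sum\lambda_ix^{m_i}$ to get
$$x^{m+a}=\sum(\partial\lambda_i)x^{m_i}+\sum\lambda_ix^{m_i+a}.$$
Thus the $2\rho(E)$ classes $x^{m_i}$, $x^{m_i+a}$ span a space containing all
the $x^{m+a}$.
\end{proof}

We also need an inequality opposite to (i). The rank may drop at $s=0$, but it
cannot drop by much at all points of a grid. By (\ref{e:shift}), the other
points of the grid describe translates of $E$ in the untwisted cohomology.

\begin{pr}\label{p:spec}
Let $m_0\in K\cap M$ have degree $j\ge1$, and let $E\subset K\cap M$ consist of
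points of degree $j$. Put
$$\Pi=\Bigl\{\sum n_iv_i:n_i\in\ZZ,\ 0\le n_i<4j\Bigr\},$$
and suppose that $m_0-v\in K$ and $E+v\subset K$ for all $v\in\Pi$. Then
$\rho(E)\le2\rho_0(E+v)$ for some $v\in\Pi$.
\end{pr}

\begin{proof}
If $r=0$, then $\rho(E)=\rho_0(E)$ by Lemma \ref{l:iso}. Assume that $r\ge1$
and $\rho=\rho(E)>0$. Take $\Lambda=\CC[s]$ and form the matrix of coordinates
of the $x^m$, $m\in E$, in $H_\tau(-m_0)$. By Lemma \ref{l:free} its entries
have degree at most $\deg(m+m_0)=2j$, and by Lemma \ref{l:iso} its rank is
$\rho$. Let $P(s)$ be a nonzero minor of size $\rho$. Since $\deg P\le2j\rho$,
Lemma \ref{l:sz} gives a point $n\in\{0,\dots,4j-1\}^r$ at which $P$ has
multiplicity at most $\rho/2$. The determinant of a square polynomial matrix
vanishes to order at least $k$ at a point where the corank is $k$. Therefore,
our matrix has rank at least $\rho/2$ at $s=n$.

Put $v=\sum n_iv_i$. We have shown that $E$ spans a subspace of dimension at
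least $\rho/2$ in $H_v(-m_0)$. By (\ref{e:shift}), so does $E+v$ in
$H_0(v-m_0)$. Since $m_0-v\in K$, there is a natural map
$H_0(0)\to H_0(v-m_0)$, and it carries the span of $E+v$ onto the span of
$E+v$. Hence $\rho_0(E+v)\ge\rho/2$.
\end{proof}

\section{A bound for spanning polytopes}

In this section we choose the subgroup $W$ and prove the main inequality. With
$\kappa$ as in Theorem \ref{t:pik}, define the integers
$$q=4d(d+1)^2(\kappa+1),\qquad L=\bigl((2d+2)q+1\bigr)^{d+1},\qquad
C_d=L\cdot2^{L^2+1}.$$

Let $a_0,\dots,a_d$ be vertices of $\Delta$ spanning a simplex of maximal
volume. For $y=\sum y_ia_i\in M_\RR$ put $|y|=\max|y_i|$. By Cramer's rule
$|a|\le1$ for all $a\in\Delta$, so $|y|\le\deg y$ for $y\in K$. Put
$$B=\{v\in M:|v|<1/q\},$$
and let $W$ be the subgroup generated by $B$. The elements of $B$ have degree
$0$, because $\deg v=\sum v_i$ is an integer and $q>d+1$. So $W$ has rank
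$r\le d$, and we take the basis $v_1,\dots,v_r$ of $W_\QQ$ inside $B$.

Let $j$ be the codegree of $\Delta$, and let $m_0$ be the interior lattice
point of $Q=j\Delta$ given by Theorem \ref{t:pik}.

\begin{lem}\label{l:core}
$\rho(m_0+B)\le2\ell_j^*$.
\end{lem}

\begin{proof}
First we show that
\begin{equation}\label{e:ball}
m_0+y\in K^\circ\quad\text{if }\deg y=0\text{ and }
|y|\le\frac{4d(d+1)}q=\frac1{(d+1)(\kappa+1)}.
\end{equation}
Separating the positive and negative coordinates of $y$, we find that
$y\in\theta(\Delta-\Delta)$ with $\theta\le(d+1)|y|/2$. Moreover,
$$\Delta-\Delta\subset Q-Q\subset(\kappa+1)(Q-m_0).$$
Hence $y\in\frac12(Q-m_0)$, which proves (\ref{e:ball}).

The elements of the grid $\Pi$ in Proposition \ref{p:spec} have degree $0$ and
norm at most $d(4j-1)/q$, and $d(4j-1)+1\le4d(d+1)$. By (\ref{e:ball}), the
point $m_0-v$ and the set $m_0+B+v$ lie in $K^\circ$ for all $v\in\Pi$. The
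lemma now follows from Proposition \ref{p:spec} and Corollary \ref{c:low}.
\end{proof}

Cut $M_\RR$ into the half-open cubes $n_i/q\le y_i<(n_i+1)/q$, $n_i\in\ZZ$. Two
lattice points of one cube differ by an element of $B$. The set
$$\Omega=\{m\in M:|m|\le d+1\}$$
meets at most $L$ cubes, and it contains $m_0$ and the set $F$ of Corollary
\ref{c:deep}. The next lemma is the only place where the spanning hypothesis is
used.

\begin{lem}\label{l:word}
If $\Delta$ is spanning and $m\in\Omega$, then $m-m_0$ is congruent modulo $W$
to a sum of at most $L$ elements of $A\cup(-A)$.
\end{lem}

\begin{proof}
Join two points of $\Omega$ by an edge if their difference is in $A\cup(-A)$.
We claim that this graph is connected. For $y\in M$ let $\{y\}\in\Omega$ be
obtained by replacing the coordinates of $y$ with their fractional parts. Every
$y\in\Omega$ is connected to $\{y\}$ by steps $\pm a_i$. For any $y\in M$ and
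$a\in A$ the point $\{y\}\pm a$ lies in $\Omega$, so $\{y\}$ is connected to
$\{y\pm a\}$. Since $A$ generates $M$, every $\{y\}$ is connected to $0$, and
the claim follows.

The image of the graph in $M/W$ is connected and has at most $L$ vertices. A
shortest path in it from the class of $m_0$ to that of $m$ gives the required
sum.
\end{proof}

We can now state our main result.

\begin{thm}\label{t:main}
Let $\Delta$ be a spanning lattice polytope of dimension $d$ and codegree $j$.
Then
$$\ell_1^*+\dots+\ell_d^*\le C_d\,\ell_j^*.$$
\end{thm}

\begin{proof}
For $d=1$ there is only the coefficient $\ell_1^*$, and $j=1$ if it is nonzero.
Let $d\ge2$. The cubes divide $F$ into at most $L$ nonempty parts $F_\nu$.
Choose $m_\nu\in F_\nu$, so that $F_\nu\subset m_\nu+B$. By Lemma \ref{l:word},
$$m_\nu-m_0=p_\nu-n_\nu+w_\nu,$$
where $w_\nu\in W$, and each of $p_\nu$, $n_\nu$ is a sum of at most $L$
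elements of $A$. Put $b=\sum_\nu n_\nu\in K\cap M$. Then
$$b+F_\nu\subset(m_0+B)+w_\nu+\Bigl(p_\nu+\sum_{\mu\ne\nu}n_\mu\Bigr),$$
and the last term is a sum of at most $L^2$ elements of $A$. Proposition
\ref{p:rank}(ii),(iii) and Lemma \ref{l:core} give
$$\rho(b+F_\nu)\le2^{L^2}\rho(m_0+B)\le2^{L^2+1}\ell_j^*.$$
By Corollary \ref{c:deep} and Proposition \ref{p:rank}(i), we conclude that
$$\ell^*(1)\le\rho_0(b+F)\le\rho(b+F)\le\sum_\nu\rho(b+F_\nu)\le C_d\,\ell_j^*.
\qedhere$$
\end{proof}

\begin{cor}\label{c:bat}
Let $\Delta$ be a spanning lattice polytope with $\ell^*\ne0$. Then

{\rm(i)} $\ell_j^*$ is the outer Hodge number, and $\deg\ell^*=\deg h^*$.

{\rm(ii)} If $\ell^*$ has degree $k$ and leading coefficient $c$, then
$\ell^*(1)\le C_{2k-1}\,c$. In particular, only finitely many local
$h^*$-polynomials of spanning polytopes have a given leading term.
\end{cor}

\begin{proof}
We have $\ell_j^*\ne0$ by the theorem, and $\ell_i^*=0$ for $i<j$. The symmetry
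$\ell_i^*=\ell_{d+1-i}^*$ gives $k=d+1-j$, $c=\ell_j^*$ and $j\le k$. Hence
$d\le2k-1$.
\end{proof}

For simplices the spanning hypothesis is not needed, and a stronger statement
follows at once from Hensley's theorem.

\begin{pr}\label{p:simplex}
There is a constant $C_d'$ such that $\ell^*(1)\le\Vol(\Delta)\le C_d'\ell_k^*$
for every $d$-dimensional lattice simplex $\Delta$ and every $k$ with
$\ell_k^*\ne0$. Here $\Vol$ is the normalized volume.
\end{pr}

\begin{proof}
Take $f=\sum x^{a_i}$, the sum over the vertices. Then $R_0(f)$ has dimension
$\Vol(\Delta)$, and $\ell_k^*$ is the number of interior lattice points of
$$\Bigl\{\sum y_ia_i:0\le y_i\le1,\ \sum y_i=k\Bigr\}.$$
This is a $d$-dimensional lattice polytope whose volume is an integer multiple
of that of $\Delta$. By \cite{lz}, the volume of a lattice polytope with
$n\ge1$ interior lattice points is at most $n$ times a constant depending on
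$d$.
\end{proof}

\begin{rem}
Neither of the two extra conclusions of Proposition \ref{p:simplex} holds for
spanning polytopes. The polytopes $Q_n$ of Lemma \ref{l:block} below, in the
smaller lattice, are spanning and have $\ell^*=t^2$ and unbounded volume. Next,
take twelve points generating $M\cong\ZZ^{11}$ whose only linear relation has
coefficients
$$(2,2,2,2n+1,-2n,-1,-1,-1,-1,-1,-1,-1).$$
By the formula of \cite{cg}, \cite{fe}, the nonzero Hodge numbers of their
convex hull are $(n,1,1,n)$. So an inner Hodge number cannot replace $\ell_j^*$
in Theorem \ref{t:main}.
\end{rem}

\section{Hypersurfaces of Calabi-Yau type}

Here we restate Theorem \ref{t:main} for compact varieties. The outer Hodge
number of a nonzero Hodge structure is its nonzero $h^{p,q}$ with the largest
$p$. We say that the structure is of {\it Calabi-Yau type} if this number is
$1$; this includes the structures of K3 type.

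Let $\pp$ be a complete simplicial toric variety of dimension $d\ge2$ with
invariant prime divisors $D_1,\dots,D_n$. Let $X\subset\pp$ be a regular
semiample hypersurface, that is, a big and globally generated Cartier divisor
whose intersection with each torus orbit is empty or smooth of codimension $1$.
Put
$$H_{\rm res}(X)=\operatorname{coker}\Bigl(\bigoplus_{i=1}^nH^{d-3}(X\cap D_i)
\longrightarrow H^{d-1}(X)\Bigr),$$
where the arrow is the sum of the Gysin maps. By \cite[Theorem 4.4]{m2}, the
Hodge components of $H_{\rm res}(X)$ are the graded pieces of $R_1(f)$, for the
equation $f$ of $X$. If $X$ is ample, $H_{\rm res}(X)$ is the variable
cohomology $H^{d-1}(X)/H^{d-1}(\pp)$ \cite[sect.~11]{bc}.

\begin{thm}\label{t:geom}
Suppose that the linear system $|X|$ maps $\pp$ birationally onto its image,
and let $j$ be the least positive integer with
$H^0(\pp,\mathcal O(K_\pp+jX))\ne0$. Then
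$$\dim H_{\rm res}(X)\le C_d\,h^{d-j,j-1}(H_{\rm res}(X)),$$
and the Hodge number on the right is the outer one unless $H_{\rm res}(X)=0$.
In particular, the structures $H_{\rm res}(X)$ of Calabi-Yau type have rank at
most $C_d$.
\end{thm}

\begin{proof}
Let $\Delta$ be the polytope of $X$. On the torus, the map defined by $|X|$ is
given by the monomials of $A$, so it is birational exactly when $\Delta$ is
spanning. The sections of $K_\pp+jX$ correspond to the interior lattice points
of $j\Delta$, so $j$ is the codegree. Now apply Theorem \ref{t:main} and
Corollary \ref{c:bat}(i).
\end{proof}

An ample divisor on a smooth toric variety is very ample, so the hypothesis
always holds in that case. This leads to a statement with no condition on the
polytopes.

\begin{cor}
Let $Y$ be a general complete intersection of $c<n$ ample divisors in a smooth
projective toric variety $\pp$ of dimension $n$. If the variable cohomology
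$H^{n-c}(Y)/H^{n-c}(\pp)$ is nonzero, then its rank is at most $C_{n+c-1}$ times
its outer Hodge number.
\end{cor}

\begin{proof}
Let $L_1,\dots,L_c$ be the line bundles of the divisors. The projectivization
of $L_1\oplus\dots\oplus L_c$ is a smooth toric variety of dimension $n+c-1$ on
which $\mathcal O(1)$ is ample, and the equations of $Y$ define a general
section of $\mathcal O(1)$. By the Cayley trick \cite{m1}, the variable
cohomology of its zero locus is a Tate twist of that of $Y$. Apply Theorem
\ref{t:geom}.
\end{proof}

\section{Prescribed Hodge numbers and a counterexample}

In this section we show that there is no bound for general lattice polytopes.
If $\Delta$ is not spanning, then $R_1(f)$ splits according to the cosets of the
subgroup generated by $A$. We will place different Hodge numbers in different
cosets, where they can be chosen independently.

Let $\Delta_1,\dots,\Delta_n$ be lattice polytopes, possibly points, with
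lattices $M_i$, cones $K_i$, nondegenerate polynomials $f_i$ and ideals $J_i$ as
in section 1. For a coset $\gamma\in(M_i)_\QQ/M_i$ let $S_i^\gamma$ and
$I_i^\gamma$ be spanned by the monomials with exponents in $K_i\cap\gamma$ and
$K_i^\circ\cap\gamma$. Denote by $\ell_i^\gamma(t)$ the Hilbert series of the
image of $I_i^\gamma$ in $S_i^\gamma/J_iS_i^\gamma$; it is a finite sum of
rational powers of $t$. If $\Delta_i$ is a point, then $\gamma\in\QQ/\ZZ$ and
\begin{equation}\label{e:point}
\ell_i^0(t)=0,\qquad\ell_i^\gamma(t)=t^\gamma\quad\text{for }0<\gamma<1.
\end{equation}

\begin{lem}\label{l:join}
Let $\Gamma\subset\bigoplus_i(M_i)_\QQ/M_i$ be a finite subgroup whose elements
have integral total degree, and let $M$ be its preimage in
$\bigoplus_i(M_i)_\QQ$. Then the convex hull $\Delta$ of the $\Delta_i$ is a
lattice polytope for $M$, and
$$\ell^*(t)=\sum_{\gamma\in\Gamma}\ \prod_{i=1}^n\ell_i^{\gamma_i}(t).$$
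\end{lem}

\begin{proof}
The cone over $\Delta$ is $\prod K_i$, so
$S=\bigoplus_\gamma\bigotimes_iS_i^{\gamma_i}$ and
$I=\bigoplus_\gamma\bigotimes_iI_i^{\gamma_i}$. For $f=\sum f_i$ the ideal $J$
is generated by the $J_i$. Therefore
$R_0(f)=\bigoplus_\gamma\bigotimes_iS_i^{\gamma_i}/J_iS_i^{\gamma_i}$ has finite
dimension, and $R_1(f)$ is the direct sum of the tensor products of the images
of the $I_i^{\gamma_i}$. The formula follows from Theorem \ref{t:known}(ii).
\end{proof}

When all the $\Delta_i$ are points, this is the description of lattice simplices
by finite abelian groups \cite{bh}. Proposition \ref{p:simplex} shows that
points will not suffice in a fixed dimension. We need one more building block,
which for $n\ge1$ is a generalized Lawrence twist of a segment in the sense of
\cite{kn}.

For $n\ge1$ let $T\subset\RR^2$ be the triangle with vertices $(0,0)$, $(0,1)$,
$(n,2)$, and let $U$ be the segment from $(0,0)$ to $(1,0)$. For $n=0$ let $T$
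and $U$ be the segments from $(0,0)$ to $(0,2)$ and to $(2,0)$, respectively.
Denote by $Q_n\subset\RR^3$ the convex hull of $T\times\{0\}$ and
$U\times\{2\}$.

\begin{lem}\label{l:block}
The local $h^*$-polynomial of $Q_n$ is $t^2$ for the lattice
$\ZZ^2\times2\ZZ$, and $(n+1)t^2$ for the lattice $\ZZ^3$.
\end{lem}

\begin{proof}
Write $i(\cdot)$ for the number of lattice points in the relative interior. A
$3$-dimensional lattice polytope $Q$ with $i(Q)=0$ has
\begin{equation}\label{e:three}
\ell^*(t)=\Bigl(i(2Q)-\sum_{\Theta\text{ a facet}}i(\Theta)\Bigr)t^2,
\end{equation}
see \cite[Example 8.9]{ks}. We use coordinates $(x,y,z)$. The section of $kQ_n$
at height $z$ is $(k-z/2)T+(z/2)U$.

The section of $Q_n$ at $z=1$ lies in the strip $0\le y\le1$, and its horizontal
edges have no interior lattice points. So $i(Q_n)=0$, and the only facet which
can contribute to (\ref{e:three}) is $T\times\{0\}$, for $n\ge1$.

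The section of $2Q_n$ at $z=2$ is $T+U$. For $n\ge1$ its interior lattice points
are the $(x,1)$ with $0<x<n/2+1$, which is one more than for $T$. For $n=0$ it
is a square with one interior point. This proves the first statement.

For the lattice $\ZZ^3$ we must add the interior points at $z=1$ and $z=3$. The
section at $z=3$ lies in the strip $0\le y\le1$ and has none. For $n=0$ the
section at $z=1$ is $[0,1]\times[0,3]$ and has none either. For $n\ge1$ its
interior points are the $(x,1)$ with $0<x<(n+1)/2$ and the $(x,2)$ with
$n/2<x<n+1/2$. There are $n$ of these.
\end{proof}

From now on $Q_n$ is taken with the smaller lattice. The larger one defines a
coset of order $2$ and integral degree, and we label the two cosets by
$\epsilon\in\ZZ/2$. By Lemmas \ref{l:join} and \ref{l:block}, the factor $Q_n$
contributes
\begin{equation}\label{e:block}
t^2\quad\text{if }\epsilon=0,\qquad n\,t^2\quad\text{if }\epsilon=1.
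\end{equation}

\begin{ex}
Let $\Delta_1=Q_n$. Let $\Delta_2$ be the tetrahedron whose vertices are the
standard basis of $\ZZ^4$, with $M_2=\ZZ^4+\ZZ\cdot\frac14(1,1,1,1)$, and let
$\gamma$ be the coset of $\frac12(1,1,0,0)$. Counting the points with all
coordinates strictly between $0$ and $1$, we find $\ell_2^0=t+t^2+t^3$ and
$\ell_2^\gamma=2t^2$. The group of order $2$ generated by $(1,\gamma)$ gives a
$7$-dimensional polytope with
$$\ell^*(t)=t^3+(2n+1)t^4+t^5.$$
These Hodge structures are of K3 type and have unbounded rank. Both factors are
spanning, and the points of the cone in the nontrivial coset have degree at
least $2$. So the lattice points of this polytope generate a subgroup of index
exactly $2$.
\end{ex}

\begin{thm}\label{t:all}
Let $(h_0,\dots,h_w)$ be nonnegative integers with $h_i=h_{w-i}$, and let
$d\ge6w+1$ be an integer with $d-w$ odd. Then there is a $d$-dimensional lattice
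polytope with
$$\ell^*(t)=t^{(d+1-w)/2}\,(h_0+h_1t+\dots+h_wt^w).$$
\end{thm}

\begin{proof}
By Lemma \ref{l:join} with $\Gamma=0$, adjoining a segment of length $2$ as a
new factor raises $d$ by $2$ and multiplies $\ell^*$ by $t$. So we can assume
that $d=6w+1$ for $w$ even and $d=6w+2$ for $w$ odd. For $w=0$ take a segment of
length $h_0+1$.

Let $w\ge1$ and $k=\lceil w/2\rceil$. We take
$\Gamma=\ZZ/2\times(\ZZ/4)^k$ with coordinates $(z_0,z_1,\dots,z_k)$, and put
$z_{k+1}=0$. The factors, and the components of an element of $\Gamma$ in them,
are as follows:
\begin{enumerate}
\item two points, each with component $z_0/2$;
\item for $1\le i\le k$, four points, each with component $z_i/4$, except that
for $i=1$ and $w$ odd we take three points with components $z_1/4$, $z_1/4$,
$z_1/2$;
\item for $1\le i<k$, four points with components
$$\pm(z_i+2z_{i+1})/4,\qquad\pm(z_i-z_{i+1}+2z_0)/4;$$
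\item for $1\le i\le k$, and also for $i=0$ if $w$ is even, the polytope
$Q_{h_{k-i}}$ with component $\epsilon=z_i-z_{i+1}\bmod2$.
\end{enumerate}
This embeds $\Gamma$ as a subgroup with integral total degrees. A point has a
lattice of rank $1$, and $Q_n$ has one of rank $4$. So the total rank is $12k+2$
for $w$ even and $12k-3$ for $w$ odd, which equals $d+1$ in both cases.

By (\ref{e:point}), an element of $\Gamma$ contributes to $\ell^*$ only if its
components in (1)--(3) are all nonzero. By (1) and (2), this requires $z_0=1$
and $z_i\ne0$ for $1\le i\le k$, and also that $z_1$ be odd if $w$ is odd. The
first pair in (3) then excludes exactly $(z_i,z_{i+1})=(2,1),(2,3)$, and the
second pair excludes exactly $(1,3),(3,1)$. What remains are the sequences
$$(z_1,\dots,z_k)=\pm(\underbrace{1,\dots,1}_{i},2,\dots,2),\qquad1\le i\le k,$$
together with the single sequence $(2,\dots,2)$, for $i=0$, if $w$ is even.

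For such a sequence $\epsilon=1$ in the $i$-th factor of (4) and in no other. By
(\ref{e:block}), its contribution is $h_{k-i}$ times a power of $t$. The factors
in (1), (3) and (4), and the points in (2) with component $1/2$, contribute half
of their total rank to the exponent. Each remaining point contributes
$\frac12\mp\frac14$. There are $4i$ such points for $w$ even, and $4i-2$ for $w$
odd. Hence the exponent is
$$\frac{d+1}2\mp\Bigl(i-k+\frac w2\Bigr),$$
that is, $(d+1-w)/2$ plus $k-i$ or plus $w-(k-i)$. Summing over the sequences,
we obtain the required polynomial.
\end{proof}

\begin{rem}
A vector with $h_0\ne0$ needs $d\ge w+1$, so the dimension in Theorem
\ref{t:all} is optimal up to a constant factor. For $d\le4$ the outer Hodge
number bounds the others for all lattice polytopes: either $\ell_1^*\ne0$ and
Hensley's theorem applies, or all nonzero coefficients are equal. We do not know
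whether $7$ is the first dimension in which this fails, and we have made no
attempt to find the best constant $C_d$.
\end{rem}

\end{document}
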